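\documentclass{article}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fait}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\e}{\varepsilon}

\title{Regular four-groups of automorphisms of periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the spirit of Shunkov's theorem on almost regular involutions, we prove that a periodic group on which a Klein four-group acts without nontrivial fixed points is locally finite. We also show that a uniquely $2$-divisible group with such an action embeds, modulo a nilpotent subgroup of class at most $2$, in a ring with a polynomial identity.
\end{abstract}

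\section{Introduction}

Any two involutions of a periodic group generate a finite subgroup. For this reason involutions are among the few tools that can force local finiteness when no other finiteness condition is assumed. The model result is the following.

\begin{fait}
{\bf \cite{Shunkov}}
A periodic group containing an involution with finite centralizer is locally finite.
\end{fait}

An action of a group $V$ on a group $G$ by automorphisms is {\em regular} if $C_G(V)=1$. A periodic group with a regular automorphism of order $2$ is abelian. On the other hand, for each $n$ with an odd prime divisor there are periodic groups with a regular automorphism of order $n$ which are not locally finite \cite{Sozutov}; see also \cite{Atabekyan}. One is thus led to ask about local finiteness when $V$ is a $2$-group, and the first cases are the two groups of order $4$. The cyclic one is the subject of Shumyatsky's Problem 12.100 in the Kourovka Notebook, for which we refer to \cite{Sozutov}. Here we deal with the other one, the {\em four-group} $\Z/2\Z\times\Z/2\Z$. For finite groups its regular actions have long been understood.

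\begin{fait}\label{FactBauman}
{\bf \cite{Bauman}}
A finite group with a regular action of a four-group has a nilpotent commutator subgroup.
\end{fait}

The periodic case was taken up by Shumyatsky \cite{Shu87, Shu88}. (We have not had access to the full text of \cite{Shu87}.) The most general local finiteness theorem that we know of is due to Shalev.

\begin{fait}
{\bf \cite{Shalev}}
A residually finite periodic group having a finite $2$-subgroup with finite centralizer is locally finite.
\end{fait}

This is proved by Lie methods, which say nothing about a possible counterexample without finite quotients. To our knowledge, the question whether a regular four-group forces an arbitrary periodic group to be locally finite has remained open. Our main result answers it.

\begin{theo}\label{TheoPeriodic}
Let $G$ be a periodic group with a regular action of a four-group. Then $G$ is locally finite, and $G'$ is locally nilpotent.
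\end{theo}

Periodicity enters only at the very end. Most of the work takes place in a {\em uniquely $2$-divisible} group, that is a group in which every element has exactly one square root. Recall that the {\em standard identity} of degree $n$ is $\sum_{\pi}\mathrm{sgn}(\pi)\,x_{\pi(1)}\cdots x_{\pi(n)}=0$.

\begin{theo}\label{TheoPI}
Let $G$ be a uniquely $2$-divisible group with a regular action of a four-group. Then $G$ has a normal subgroup $K$ such that
\begin{itemize}
\item[$(1)$] $K$ centralizes $G'$, and in particular is nilpotent of class at most $2$;
\item[$(2)$] $G/K$ embeds in the group of units of a ring satisfying the standard identity of degree $16$.
\end{itemize}
\end{theo}

The example to keep in mind is the kernel of $\SO_3(\Z_\ell)\to\SO_3(\Z/\ell\Z)$, for an odd prime $\ell$, acted on by the diagonal four-group. It is uniquely $2$-divisible and not solvable, and its finite congruence quotients have unbounded derived length. Hence ``locally finite'' cannot be replaced by ``solvable'' in Theorem \ref{TheoPeriodic}.

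Our starting point is the {\em Borovik-Cartan decomposition}, implicit in \cite{BBC} and brought out by Deloro and Jaligot in \cite[\S\S1.3 and 1.6]{DJ}. There, extraction of square roots yields a covariant function from a group of finite Morley rank to the centralizer of an involution, and this function transfers connectedness. A four-group provides three such functions, and we use them together as a system of coordinates. They play the role of Euler's parameters for a rotation, and a large part of the group turns out to carry an addition for which conjugation is linear.

The geometry behind this is classical. Our orthogonality relation is that of the group space in reflection geometry, and Proposition \ref{PropNine} $(2)$ is a form of the lemma of the nine involutory products \cite{Bachmann}. Reflection groups of this kind were embedded in orthogonal groups over commutative rings, under additional hypotheses, by Salow \cite{Salow}, and related geometries appear in finite Morley rank in \cite{DW}. We use none of these embedding theorems. The passage from a polynomial identity to local finiteness goes back to Procesi \cite{Procesi}.

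The coordinates are defined in Section \ref{SecCartan}, the geometry in Section \ref{SecOrth}, and the addition in Section \ref{SecAdd}. Conjugation is linearized in Section \ref{SecLinear}. Theorems \ref{TheoPI} and \ref{TheoPeriodic} are proved in Sections \ref{SecPI} and \ref{SecPeriodic} respectively.

\subsection{The Borovik-Cartan decomposition}\label{SecCartan}

The following is well known. We repeat the argument in the notation of \cite[\S1.6]{DJ}.

\begin{fait}\label{FactPolar}
Let $\tau$ be an automorphism of a uniquely $2$-divisible group, with $\tau^2=1$. Then every element $g$ can be written in exactly one way as $g=ux$ with $u^\tau=u$ and $x^\tau=x^{-1}$.
\end{fait}
\proof
Put $g^*=(g^\tau)^{-1}$, so that $(gh)^*=h^*g^*$. If $g=ux$ as above, then $g^*g=x^2$, whence uniqueness. Conversely, let $x$ be the square root of $g^*g$. As $(g^*g)^*=g^*g$, we have $x^*=x$. Then $u=gx^{-1}$ satisfies $u^*u=x^{-1}g^*gx^{-1}=1$, that is $u^\tau=u$.
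\qed

Until the end of Section \ref{SecPI}, $G$ is a uniquely $2$-divisible group on which $V=\{1,\tau_1,\tau_2,\tau_3\}$ acts regularly, and $H=G\rtimes V$. The triple $(i,j,k)$ always denotes an {\em arbitrary} permutation of $(1,2,3)$. We put
$$A_i=C_G(\tau_i) \mbox{~~and~~} I_i=\{g\in G~|~g^{\tau_i}=g^{-1}\}.$$
For $g$ in $G$, we write $g_i$ for the unique element of $A_i$ such that $g\in g_iI_i$, and call it the $i$-th {\em coordinate} of $g$.

\begin{lem}\label{LemBasic}
\begin{itemize}
\item[$(1)$] $A_i$ is uniquely $2$-divisible, abelian, and contained in $I_j\cap I_k$.
\item[$(2)$] For $g\in G$, $u,u'\in A_i$ and $\sigma\in V$, one has
$$(ugu')_i=ug_iu',\qquad (g^{-1})_i=g_i^{-1},\qquad (g^\sigma)_i=g_i^\sigma.$$
\item[$(3)$] Every involution of $H$ lies in one of the sets $I_i\tau_i$, and $I_i\tau_i=\tau_i^G$.
\end{itemize}
\end{lem}
\proof
$(1)$. The square root of an element of $A_i$ is in $A_i$. As $\tau_j$ has no nontrivial fixed point on $A_i$, it inverts $A_i$ by Fact \ref{FactPolar}, and so does $\tau_k$.

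$(2)$. The set $I_i$ is closed under inversion and is normalized by $A_iV$.

$(3)$. The group $G$ has no involutions, and $(g\tau_i)^2=1$ if and only if $g\in I_i$. In this case the square root $y$ of $g$ is in $I_i$, and $g\tau_i=y\tau_iy^{-1}$.
\qed

\subsection{Orthogonality}\label{SecOrth}

The {\em type} of an element of $H$ is its image in $V$. For an involution $p$ of $H$ we put
$$C_p=C_G(p)\times\langle p\rangle \mbox{~~and~~} \bar C_p=C_H(p)\setminus C_p.$$
As $C_H(\tau_i)=A_iV$, Lemma \ref{LemBasic} shows that $C_p$ has index $2$ in $C_H(p)$, and that $\bar C_p$ is exactly the set of involutions other than $p$ which commute with $p$. None of these has the type of $p$.

\begin{lem}
Let $h\in H\setminus G$. Then exactly one involution $p$ of the same type as $h$ commutes with $h$. It is the only involution such that $h\in C_p$, and any element inverting $h$ commutes with $p$.
\end{lem}
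\proof
Let $u$ be the square root of $h^2$ in $G$. By uniqueness $u$ commutes with $h$, so $p=u^{-1}h$ is as required. If $q$ is another such involution, then $hq$ is a square root of $h^2$ in $G$. Hence $hq=u$ and $q=p$. The second claim restates the first, and the third follows since $h^{-1}\in C_p$.
\qed

We call $p$ the {\em axis} of $h$. Two elements $a$ and $b$ of $H$ are {\em orthogonal}, written $a\perp b$, if $a^{-1}b$ is an involution. This relation is symmetric and invariant under left multiplication. Orthogonal elements have distinct types.

\begin{lem}\label{LemLine}
Let $a,a'\in H$ have distinct types, and let $p$ be the axis of $a^{-1}a'$. Then the set of elements orthogonal to both $a$ and $a'$ is $a\bar C_p$.
\end{lem}
\proof
We may assume $a=1$. If $b$ and $ba'$ are involutions, then $b$ inverts $a'$, so it commutes with $p$. Its type is not that of $a'$, so $b\in\bar C_p$. Conversely, if $b\in\bar C_p$, then $ba'\in\bar C_p$ as well, and both are involutions.
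\qed

These sets behave like the lines of a projective space of dimension $3$ with a polarity. We only need the next two properties.

\begin{prop}\label{PropNine}
\begin{itemize}
\item[$(1)$] Given three elements of $H$ of pairwise distinct types, exactly one element is orthogonal to all three.
\item[$(2)$] Let $(a,a',a'')$ and $(b,b',b'')$ be triples in $H$, where $a$ and $a'$ have distinct types, and so have $b$ and $b'$. Suppose that each member of the first triple is orthogonal to each member of the second, except possibly for the pair $a'',b''$. Then $a''\perp b''$.
\end{itemize}
\end{prop}
\proof
$(1)$. We may assume that one of the three elements is $1$. Let $p$ and $p'$ be the axes of the other two. By Lemma \ref{LemLine} we have to show that $\bar C_p\cap\bar C_{p'}$ is a singleton. An element of this set commutes with $pp'$ and has the same type as $pp'$, so it is the axis of $pp'$. Conversely, $p$ and $p'$ invert $pp'$, so they commute with its axis, which is distinct from both.

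$(2)$. We may assume $a=1$. Let $p$ be the axis of $a'$. By Lemma \ref{LemLine}, $b$, $b'$ and $b''$ lie in $\bar C_p$. Hence $b^{-1}b'$ lies in $C_p\setminus G$ and has axis $p$. By the same lemma $a''\in b\bar C_p=C_p$. Thus $a''^{-1}b''\in\bar C_p$.
\qed

For $g$ and $h$ in $G$ we write $g\sim_k h$ if $g^{-1}h\in I_k$. This is a symmetric relation. For $\sigma,\sigma'\in V$ with $\sigma\sigma'=\tau_k$, and for $w\in A_k$, one has
$$g\sigma\perp h\sigma'\iff g\sim_k h,\qquad\qquad g\sim_k w\iff g_k=w.\leqno(*)$$
Indeed, $(g\sigma)^{-1}h\sigma'$ is conjugate to $g^{-1}h\tau_k$. We use $(*)$ whenever we check an orthogonality below.

\begin{cor}\label{CorCoord}
The map $g\mapsto(g_1,g_2,g_3)$ is a bijection from $G$ to $A_1\times A_2\times A_3$. Moreover $G=A_1A_3A_2$.
\end{cor}
\proof
An element of $G$ has coordinates $u,v,w$ if and only if it is orthogonal to $u\tau_1$, $v\tau_2$ and $w\tau_3$. So the first claim follows from Proposition \ref{PropNine} $(1)$.

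Let $g\in G$, and let $r$ be orthogonal to $1$, $\tau_1^g$ and $\tau_2$. It is an involution of type $\tau_3$ commuting with $\tau_1^g$ and $\tau_2$. Hence $r\in A_2\tau_3=\tau_3^{A_2}$, say $r=\tau_3^v$. Then $\tau_1^{gv^{-1}}$ commutes with $\tau_3$, so it equals $\tau_1^w$ for some $w\in A_3$. Thus $g\in A_1wv$.
\qed

\subsection{Addition of coordinates}\label{SecAdd}

In the example of the introduction, an element of $G$ is represented by a quaternion $1+x_1e_1+x_2e_2+x_3e_3$, and its coordinates correspond to the $x_i$. The relation $\sim_3$ between two such elements reads
$$y_3=x_3+x_1y_2-x_2y_1.$$
We now recover this formula in general. The role of the map ``add the vector product of $u$ and $v$'' will be played by a permutation $\theta_{u,v}$.

\begin{theo}\label{TheoTheta}
There are permutations $\theta_{u,v}$ of $A_k$, for $u\in A_i$ and $v\in A_j$, with the following properties.
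\begin{itemize}
\item[$(1)$] $\theta_{v,u}=\theta_{u,v}^{-1}$, and $\theta_{u,v}$ is the identity if $u=1$ or $v=1$.
\item[$(2)$] For $g,h\in G$, one has $g\sim_kh$ if and only if
$$h_k=\theta_{g_i,h_j}\,\theta_{g_j,h_i}(g_k).$$
\item[$(3)$] The permutations $\theta_{u,v}$ of $A_k$ generate an abelian group $T_k$.
\item[$(4)$] Put $u\times v=\theta_{u,v}(1)$. Then for $u,u'\in A_i$, $y\in A_j$ and $w\in A_k$,
$$u\times\theta_{w,u'}(y)=\theta_{u\times w,\,u'}(u\times y).$$
\end{itemize}
\end{theo}

\noindent{\bf Proof of Theorem \ref{TheoTheta}.}
We identify an element of $G$ with the triple of its coordinates, listed in the order $i,j,k$.

\bigskip
\noindent{\bf Step 1.}
{\it Given $g$, $h_i$ and $h_j$, there is exactly one $h_k$ such that $g\sim_kh$.}

\medskip
\proof
We are asking for an element orthogonal to $h_i\tau_i$, $h_j\tau_j$ and $g\tau_k$, so Proposition \ref{PropNine} $(1)$ applies.
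\qed

\noindent{\bf Step 2.}
{\it If $h_j=1$, then the truth of $g\sim_kh$ does not depend on $g_i$.}

\medskip
\proof
Suppose that $g\sim_kh$, and that $g'$ has the same $j$-th and $k$-th coordinates as $g$. Apply Proposition \ref{PropNine} $(2)$ to the triples
$$(g,\ \tau_i,\ g') \mbox{~~and~~} (g_j\tau_j,\ g_k\tau_k,\ h\tau_k).$$
Here $\tau_i$ is orthogonal to the second triple because $g_j\in I_k$, $g_k\in I_j$ and $h\in I_j$. We get $g'\sim_kh$.
\qed

We define $\theta_{u,v}$ by
$$\theta_{u,v}(w)=w'\iff(u,1,w)\sim_k(1,v,w').$$
By Step 1 and the symmetry of $\sim_k$, it is a permutation, with inverse $\theta_{v,u}$. By $(*)$ it is trivial if $u=1$ or $v=1$. This gives $(1)$.

\bigskip
\noindent{\bf Step 3.}
{\it Properties $(2)$ and $(3)$ hold.}

\medskip
\proof
Suppose that $g\sim_kh$, and put
$$w=\theta_{g_j,h_i}(g_k),\qquad w'=\theta_{g_i,h_j}^{-1}(h_k),\qquad h'=(h_i,1,w),\qquad g'=(g_i,1,w').$$
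By definition $(1,g_j,g_k)\sim_kh'$ and $g'\sim_k(1,h_j,h_k)$. By Step 2, $g\sim_kh'$ and $g'\sim_kh$. Apply Proposition \ref{PropNine} $(2)$ to
$$(g,\ h_i\tau_j,\ g') \mbox{~~and~~} (g_i\tau_i,\ h\tau_k,\ h'\tau_k).$$
Here $h_i\tau_j$ is orthogonal to the second triple because $h_i^{-1}g_i\in A_i\subseteq I_k$, and because $h$ and $h'$ both have $i$-th coordinate $h_i$. We get $g'\sim_kh'$.

As $g'$ and $h'$ have trivial $j$-th coordinates, Step 2 allows us to replace both of their $i$-th coordinates by $1$. Hence $w'\sim_kw$, that is $w'=w$. This is the formula in $(2)$. The converse follows from Step 1.

Exchanging $i$ and $j$ in $(2)$, we see that $\theta_{g_i,h_j}$ and $\theta_{g_j,h_i}$ agree in either order on $g_k$. As $g$, $h_i$ and $h_j$ are arbitrary, this gives $(3)$.
\qed

\noindent{\bf Step 4.}
{\it Property $(4)$ holds.}

\medskip
\proof
Put $y'=\theta_{w,u'}(y)$, and consider the elements
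$$\begin{array}{lll}
f=(1,\,y,\,u\times y), & e=(1,\,u\times w,\,w), & g=(u',\,y',\,u\times y'),\\[2pt]
h=(1,\,y,\,w), & u=(u,\,1,\,1), & z=(1,\,u\times w,\,u\times y).
\end{array}$$
From $(1)$ and $(2)$ one reads off the eight relations
$$\begin{array}{lll}
h\sim_jf, & u\sim_kf, & z\sim_kf,\\
h\sim_ke, & u\sim_je, & z\sim_je,\\
h\sim_jg, & u\sim_kg. &
\end{array}$$
So Proposition \ref{PropNine} $(2)$ applies to $(f,\ e\tau_i,\ g)$ and $(h\tau_j,\ u\tau_k,\ z\tau_k)$, and gives $z\sim_kg$. By $(2)$, this says that $u\times y'=\theta_{u\times w,\,u'}(u\times y)$.
\qed

The proof of Theorem \ref{TheoTheta} is complete.
\qed

Let $E_k\subseteq A_k$ be the orbit of $1$ under $T_k$. As $T_k$ is abelian, $E_k$ is in natural bijection with a quotient of $T_k$. In this way it becomes an abelian group, which we write additively. Its zero is the element $1$, and
$$\theta_{u,v}(y)=y+u\times v\qquad(y\in E_k).$$
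We stress that this addition is in general not the group law of $A_k$.

\begin{lem}\label{LemProduct}
Let $u,u'\in A_i$ and $v\in A_j$.
\begin{itemize}
\item[$(1)$] $v\times u=-(u\times v)$, and such products generate the additive group $E_k$.
\item[$(2)$] $u\times(w\times u')=(u\times w)\times u'$ for every $w$ in $A_j$ or in $A_k$.
\item[$(3)$] The map $y\mapsto u\times y$ is a homomorphism from $E_j$ to $E_k$.
\item[$(4)$] In $G$ one has $uv=c\,vu\,c$, where $c=u\times v$.
\end{itemize}
\end{lem}
\proof
Claim $(1)$ is clear, and $(2)$ is Theorem \ref{TheoTheta} $(4)$ with $y=1$. For $y\in E_j$ and $w\in A_k$, the same formula now gives
$$u\times(y+w\times u')=u\times y+u\times(w\times u'),$$
and $(3)$ follows from $(1)$.

Finally, $u\sim_kuv$, and $(uv)_j=v$ by Lemma \ref{LemBasic}. So $(uv)_k=c$ by Theorem \ref{TheoTheta} $(2)$. Thus $\tau_k$ inverts $c^{-1}uv$, that is $c^{-1}u^{-1}v^{-1}=v^{-1}u^{-1}c$. This is $(4)$.
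\qed

\subsection{The action by conjugation}\label{SecLinear}

Let $E=E_1\oplus E_2\oplus E_3$. By Corollary \ref{CorCoord} we may identify $E$ with the subset
$$X=\{g\in G~|~g_1\in E_1,\ g_2\in E_2,\ g_3\in E_3\}.$$
For $u\in A_i$, let $N_u$ be the endomorphism of $E$ which vanishes on $E_i$ and is given by $y\mapsto u\times y$ on $E_j$ and on $E_k$. For $u,u'\in A_i$ and $y$ in $E_j$ or $E_k$, Lemma \ref{LemProduct} gives
$$u\times(u'\times y)=-\,u\times(y\times u')=-(u\times y)\times u'=u'\times(u\times y).$$
Hence $N_u$ and $N_{u'}$ commute. Conjugation is now given by a Cayley transform.

\begin{prop}\label{PropCayley}
\begin{itemize}
\item[$(1)$] For $u\in A_i$, the endomorphisms $1-N_u$ and $1+N_u$ are invertible.
\item[$(2)$] The set $X$ is normal in $G$, and conjugation by $u\in A_i$ acts on it as the additive map
$$\rho(u)=(1-N_{u^{-1}})^{-1}(1-N_u).$$
\item[$(3)$] $C_G(X)$ centralizes $G'$.
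\end{itemize}
\end{prop}
\proof
$(1)$. Let $x\in I_i$, so that $x_i=1$, and let $m=xu$. Then $m_i=u$. As $u\in I_j\cap I_k$, we have $x\sim_jm$ and $x\sim_km$. By Theorem \ref{TheoTheta} $(2)$,
$$m_j=\theta_{x_k,u}(x_j) \mbox{~~and~~} m_k=\theta_{x_j,u}(x_k).$$
In particular $(x_j,x_k)\in E_j\oplus E_k$ if and only if $(m_j,m_k)\in E_j\oplus E_k$, and in this case
$$(m_j,m_k)=(1-N_u)(x_j,x_k).\leqno(\dagger)$$
By Fact \ref{FactPolar}, $x\mapsto xu$ is a bijection from $I_i$ onto the set of elements with $i$-th coordinate $u$. So $1-N_u$ is bijective on $E_j\oplus E_k$, and hence on $E$. Changing signs on $E_j$ conjugates it to $1+N_u$.

$(2)$. First let $x\in X\cap I_i$, and let $x'=x^u\in I_i$. By Lemma \ref{LemBasic}, the antiautomorphism $g\mapsto(g^{\tau_i})^{-1}$ preserves the $j$-th and $k$-th coordinates. It sends $xu=ux'$ to $x'u^{-1}$. Applying $(\dagger)$ to $xu$ and to $x'u^{-1}$, we get $x'\in X$ and
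$$(1-N_{u^{-1}})x'=(1-N_u)x,$$
that is $x'=\rho(u)x$.

An arbitrary $g\in X$ has the form $xg_i$ with $x\in X\cap I_i$, by the proof of $(1)$. Then $g^u=x^ug_i$ has $i$-th coordinate $g_i$. By $(\dagger)$, its other two coordinates are
$$(1-N_{g_i})\rho(u)(x_j,x_k)=\rho(u)(1-N_{g_i})(x_j,x_k)=\rho(u)(g_j,g_k).$$
As $\rho(u)$ is trivial on $E_i$, this proves the formula. The set $X$ is normal because the $A_i$ generate $G$.

$(3)$. The normal subgroup $\langle X\rangle$ contains all the products $u\times v$. By Lemma \ref{LemProduct} $(4)$, the abelian groups $A_1$, $A_2$, $A_3$ commute with each other modulo $\langle X\rangle$. Hence $G'\leq\langle X\rangle$.
\qed

\subsection{Polynomial identities}\label{SecPI}

It remains to see that the operators $\rho(u)$ behave like $3\times3$ matrices over a commutative ring. Let $\e_i$ be the projection of $E$ onto $E_i$. For $w\in A_k$ put $Q_w=(1-N_w^2)^{-1}$. We use the following unital subrings of $\mathrm{End}(E)$.
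\begin{itemize}
\item[] $R_k$ is generated by the $N_w$ and the $Q_w$, for $w\in A_k$.
\item[] $R_k^+$ is generated by the $N_wN_{w'}$ and the $Q_w$, for $w,w'\in A_k$.
\item[] $R$ is generated by $R_1$, $R_2$, $R_3$ and $\e_1$, $\e_2$, $\e_3$.
\end{itemize}
The ring $R_k$ is commutative. It contains $(1-N_w)^{-1}=(1+N_w)Q_w$, and hence $\rho(w)$. The ring $R_k^+$ preserves each of the three summands of $E$. As $Q_w=1+N_w^2Q_w$, the additive group of $R_k$ is spanned by the elements
$$1,\qquad N_wf,\qquad N_wN_{w'}f\qquad\quad(w,w'\in A_k,\ f\in R_k^+).\leqno(\ddagger)$$
Those of the second kind map $E_i$ into $E_j$, and the others map $E_i$ into itself.

\begin{lem}\label{LemCollapse}
Let $v\in A_i$, $w\in A_k$ and $f\in R_k^+$. Then
$$N_vN_wf\e_i=N_e\e_i,\qquad\mbox{where~} e=f(v\times w)\in E_j.$$
\end{lem}
\proof
For $f=1$ this is Lemma \ref{LemProduct} $(2)$. So it suffices to show that
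$$d\times f(y)=f(d)\times y\qquad(d\in E_j,\ y\in E_i).$$
If $f=N_sN_t$ with $s,t\in A_k$, then two applications of Lemma \ref{LemProduct} $(2)$ give
$$d\times(s\times(t\times y))=(d\times s)\times(t\times y)=((d\times s)\times t)\times y,$$
and $(d\times s)\times t=N_tN_sd=f(d)$. Now the product is additive in each variable on $E_j\times E_i$, and $R_k^+$ is commutative. So the desired property is preserved under sums, differences, products and inverses, and it holds on all of $R_k^+$.
\qed

\begin{lem}\label{LemIdeal}
$R\e_i=R_j\e_i+R_k\e_i$.
\end{lem}
\proof
We show that the right-hand side $L$ is a left ideal of $R$. By $(\ddagger)$ it is stable under the three projections. For each $l$ we have $R_l=\Z\cdot1+\sum_{v\in A_l}R_lN_v$. By symmetry in $j$ and $k$, it therefore suffices to prove that
$$R_lN_vs\e_i\subseteq L$$
whenever $v\in A_l$ and $s$ is one of the elements $(\ddagger)$ of $R_k$. For $l=k$ this is clear.

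Suppose $l=j$. It suffices to see that $N_vs\e_i\in R_j\e_i$. This is clear for $s=1$, and for $s=N_wf$ the product is zero. For $s=N_wN_{w'}f$, Lemma \ref{LemProduct} $(2)$ gives $N_vN_w\e_j=N_{v\times w}\e_j$. Hence $N_vs\e_i=N_{v\times w}N_{w'}f\e_i$ with $v\times w\in A_i$, and Lemma \ref{LemCollapse} applies.

Suppose $l=i$. Then $N_vs\e_i=0$ unless $s=N_wf$, in which case it equals $N_e\e_i$ for some $e\in E_j$ by Lemma \ref{LemCollapse}. Let $r\in R_i$, and write $r(e)=e'+e''$ with $e'\in E_j$ and $e''\in E_k$. For $y\in E_i$, the operators $r$ and $N_y$ commute, so
$$r(e\times y)=-rN_y(e)=-N_y(e'+e'')=e'\times y+e''\times y.$$
Thus $rN_e\e_i=N_{e'}\e_i+N_{e''}\e_i\in L$.
\qed

\noindent{\bf Proof of Theorem \ref{TheoPI}.}
Let $K=C_G(X)$. It centralizes $G'$ by Proposition \ref{PropCayley}, so $K'\leq Z(K)$. By the same proposition and Corollary \ref{CorCoord}, $G/K$ embeds in the group of units of $R$. We check that $R$ satisfies the standard identity of degree $16$.

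Put $M_{ji}=\e_jR\e_i$. By Lemma \ref{LemIdeal} and $(\ddagger)$, each element of $M_{ji}$ has the form $s\e_i$, where $s\in R_k$ maps $E_i$ into $E_j$ and $E_j$ into $E_i$. Also
$$\e_iR\e_i=\Z\e_i+M_{ij}M_{ji}+M_{ik}M_{ki}.$$
Hence $R$ is the sum of fifteen additive subgroups: three of the form $\Z\e_i$, six of the form $M_{ji}$, and six of the form $M_{ij}M_{ji}$. We claim that if $a$ and $b$ lie in the same one of these, then
$$arb=bra\qquad\mbox{for every~} r\in R.$$

For $\Z\e_i$ this is trivial. For $M_{ji}$, write $a=s\e_i$, $b=s'\e_i$ and $\e_ir\e_j=t\e_j$, with $s,s',t\in R_k$ as above. Then $arb=sts'\e_i=s'ts\e_i=bra$. For $M_{ij}M_{ji}$, we may assume $a=cd$ and $b=c'd'$, with $c,c'\in M_{ij}$ and $d,d'\in M_{ji}$. The previous case, used twice, gives
$$c\,dr\,c'd'=c'\,dr\,cd'=c'd'\,rc\,d.$$
This proves the claim.

By multilinearity, it suffices to evaluate the standard polynomial at sixteen elements each lying in one of the fifteen subgroups. Two of them lie in the same subgroup. By the claim, exchanging these two leaves the value of each monomial unchanged. So the monomials cancel in pairs.
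\qed

\subsection{Periodic groups}\label{SecPeriodic}

The last ingredient is a theorem of Shirshov.

\begin{fait}\label{FactShirshov}
{\bf \cite{Shirshov}, \cite[\S4.2]{Rowen}}
Let $S$ be a ring generated by a finite set $Y$ and satisfying a standard identity. If every product of elements of $Y$ is a root of a monic polynomial over $\Z$, then the additive group of $S$ is finitely generated.
\end{fait}

\noindent{\bf Proof of Theorem \ref{TheoPeriodic}.}
We first check that $G$ has no involutions. Let $\tau$ be an automorphism of a periodic group with $\tau^2=1$, and let $t$ be an involution of that group. Then $\langle t,t^\tau\rangle$ is a finite $\tau$-invariant subgroup of even order. It has an odd number of involutions, so $\tau$ fixes one of them. Applying this twice, an involution in $G$ would yield one in $C_G(\tau_1)$, and then one in $C_G(V)=1$. So all elements of $G$ have odd order, and $G$ is uniquely $2$-divisible.

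Let $K$ be as in Theorem \ref{TheoPI}, and let $\Gamma$ be a finitely generated subgroup of $G$. Let $\bar\Gamma$ be its image in $G/K$, and $S$ the ring generated by $\bar\Gamma$. Every element of $\bar\Gamma$ is a root of some polynomial $x^n-1$. By Fact \ref{FactShirshov}, the additive group of $S$ is finitely generated.

Now $\bar\Gamma$ acts faithfully on this additive group by multiplication. A periodic group of automorphisms of a finitely generated abelian group is finite, since periodic subgroups of $\mathrm{GL}_n(\Z)$ are finite. Hence $\bar\Gamma$ is finite. It follows that $\Gamma\cap K$ is finitely generated. Being nilpotent and periodic, it is finite. Thus $\Gamma$ is finite, and $G$ is locally finite.

Finally, any finite subset of $G'$ lies in the commutator subgroup of a finite $V$-invariant subgroup of $G$. So $G'$ is locally nilpotent by Fact \ref{FactBauman}.
\qed

Without periodicity, Theorem \ref{TheoPI} still yields a Tits alternative.

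\begin{cor}
Let $G$ be a uniquely $2$-divisible group with a regular action of a four-group. Then every finitely generated subgroup of $G$ is solvable-by-finite or contains a nonabelian free subgroup.
\end{cor}
\proof
Define $\Gamma$, $\bar\Gamma$ and $S$ as in the last proof. Then $S$ is a finitely generated ring satisfying a standard identity. Its nilradical is therefore nilpotent \cite{Braun}. Modulo the nilradical, $S$ is a subdirect product of finitely many prime rings, each of which embeds in a matrix ring over a field \cite[Chapters 1 and 4]{Rowen}. So $\Gamma$ maps to a finite product of linear groups with a solvable kernel. We conclude by applying the alternative of \cite{Tits} to its image in each factor.
\qed

The regularity of the action was used from Lemma \ref{LemBasic} onwards, to make the $A_i$ abelian. Our argument does not decide whether a periodic group is locally finite when $C_G(V)$ is only assumed to be finite, nor when $V$ is an elementary abelian $2$-group of larger rank.

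\begin{thebibliography}{BBC07}

\bibitem[Ata26]{Atabekyan}
V.~S. Atabekyan.
Mazurov's question on fixed points of automorphisms of free Burnside groups.
arXiv:2609.33941, 2026.

\bibitem[Bac73]{Bachmann}
F.~Bachmann.
{\em Aufbau der Geometrie aus dem Spiegelungsbegriff}.
Second edition, Springer, 1973.

\bibitem[Bau66]{Bauman}
S.~F. Bauman.
The Klein group as an automorphism group without fixed point.
{\em Pacific J. Math.}, 18:9--13, 1966.

\bibitem[BBC07]{BBC}
A.~Borovik, J.~Burdges, and G.~Cherlin.
Involutions in groups of finite Morley rank of degenerate type.
{\em Selecta Math.}, 13:1--22, 2007.

\bibitem[Bra84]{Braun}
A.~Braun.
The nilpotency of the radical in a finitely generated PI ring.
{\em J. Algebra}, 89:375--396, 1984.

\bibitem[DJ08]{DJ}
A.~Deloro and E.~Jaligot.
Small groups of finite Morley rank with involutions.
arXiv:0809.2240, 2008.

\bibitem[DW20]{DW}
A.~Deloro and J.~Wiscons.
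The geometry of involutions in ranked groups with a TI-subgroup.
{\em Bull. London Math. Soc.}, 52:411--428, 2020.

\bibitem[Pro66]{Procesi}
C.~Procesi.
The Burnside problem.
{\em J. Algebra}, 4:421--425, 1966.

\bibitem[Row80]{Rowen}
L.~H. Rowen.
{\em Polynomial Identities in Ring Theory}.
Academic Press, 1980.

\bibitem[Sal73]{Salow}
E.~Salow.
Einbettung von Hjelmslev-Gruppen in orthogonale Gruppen \"uber kommutativen Ringen.
{\em Math. Z.}, 134:143--170, 1973.

\bibitem[Sha98]{Shalev}
A.~Shalev.
Centralizers in residually finite torsion groups.
{\em Proc. Amer. Math. Soc.}, 126:3495--3499, 1998.

\bibitem[Shi57]{Shirshov}
A.~I. Shirshov.
On rings with identity relations.
{\em Mat. Sb.}, 43:277--283, 1957.

\bibitem[Shm87]{Shu87}
P.~V. Shumyatsky.
Periodic groups with a regular four-group of automorphisms.
{\em Izv. Vyssh. Uchebn. Zaved. Mat.}, no.~11:78--82, 1987.

\bibitem[Shm88]{Shu88}
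P.~V. Shumyatsky.
Groups with regular elementary $2$-groups of automorphisms.
{\em Algebra i Logika}, 27, 1988.

\bibitem[Shn72]{Shunkov}
V.~P. Shunkov.
On periodic groups with an almost regular involution.
{\em Algebra i Logika}, 11:470--493, 1972.

\bibitem[Soz19]{Sozutov}
A.~I. Sozutov.
On periodic groups with a regular automorphism of order $4$.
{\em Trudy Inst. Mat. i Mekh. UrO RAN}, 25(4):201--209, 2019.

\bibitem[Tit72]{Tits}
J.~Tits.
Free subgroups in linear groups.
{\em J. Algebra}, 20:250--270, 1972.

\end{thebibliography}

\end{document}
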